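\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ul}{U_{\mathrm{low}}}
\newcommand{\Um}{U_{\mathrm{mid}}}
\newcommand{\Uh}{U_{\mathrm{high}}}

\title{Computing the Center Region in Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The center region of $n$ points in $\R^3$ can be constructed in $O(n^2\log n)$ deterministic time. The best earlier bound, due to Oh and Ahn, is $O(n^2\log^4 n)$. More generally, for every fixed $d\ge2$ and any given depth, we find in $O(n^{d-1}\log n)$ time a set of $O(n^{d-1})$ halfspaces whose intersection is the Tukey depth region. In the plane this is optimal, and it improves the $O(n\log^2 n)$ expected time of Chan, Har-Peled and Jones. We also prove that the center region has $\Theta(n^{d-1})$ facets and $\Theta(n^{(d-1)\lfloor d/2\rfloor})$ faces in the worst case. The algorithm extends to colored points at the cost of an inverse Ackermann factor.
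\end{abstract}

\section{Introduction}
Consider a set $S$ of $n$ points in $\R^d$, where $d\ge 2$ is a constant. A point $x$ has \emph{(Tukey) depth} at least $\ell$ if every closed halfspace that contains $x$ also contains at least $\ell$ points of $S$. For $1\le\ell\le n$, these points form a convex polytope $D_\ell(S)$, possibly empty, called a \emph{depth region}. The region for $\ell=\lceil n/(d+1)\rceil$ is the \emph{center region}. It is nonempty by Helly's theorem, and its points are the \emph{centerpoints} of $S$.

Depth regions play the role of quantiles for multivariate data. They are difficult to compute because their defining halfspaces correspond to the vertices of a level in an arrangement, and a level can have many more vertices than the region has facets. A fast algorithm has to skip most of these vertices.

We also treat the colored variant introduced by Oh and Ahn~\cite{OA}. Here each point has one of $k$ colors, and the \emph{colorful depth} counts the distinct colors in a halfspace instead of the points. The \emph{colorful center region} consists of the points of colorful depth at least $\lceil k/(d+1)\rceil$.

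\paragraph{Previous work.}
In the plane, Matou\v{s}ek~\cite{Mat} computed a depth region in $O(n\log^4n)$ time. Chan, Har-Peled and Jones~\cite[Theorem~5.6]{CHJ} reduced this to $O(n\log^2n)$ expected time. They also find a single deepest point in $\R^d$ in $O(n\log n+n^{d-1})$ expected time.

In $\R^3$, Agarwal, Sharir and Welzl~\cite{ASW} showed that the center region has worst-case complexity $\Theta(n^2)$, and constructed it in $O(n^{2+\epsilon})$ time. Oh and Ahn~\cite{OA} lowered the time to $O(n^2\log^4n)$, and we know of no later improvement. For colorful depth regions they gave the bounds $O(n\log^4n)$ in $\R^2$ and $O(n^2\log^4n)$ in $\R^3$.

For $d\ge4$, the defining halfspaces can be read off the dual arrangement in $O(n^d)$ time. The exact methods used in statistics enumerate all hyperplanes through $d$ data points that cut off $\ell-1$ points; see~\cite{FLMN}. Oh and Ahn list as open both the existence of a faster algorithm and the worst-case complexity of the center region in these dimensions.

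\paragraph{Our result.}
We compute $O(n^{d-1})$ halfspaces with intersection $D_\ell(S)$ in $O(n^{d-1}\log n)$ deterministic time (Theorem~\ref{thm:main}). We also show that the center region can have $\Omega(n^{d-1})$ facets and $\Omega(n^{(d-1)\lfloor d/2\rfloor})$ faces, and that both bounds are tight (Theorem~\ref{thm:size}). For example, its complexity in $\R^4$ is $\Theta(n^6)$. The resulting bounds for depth regions are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
Output & Earlier bound & This paper & Lower bound\\
\hline
polygon, $d=2$ & $O(n\log^2n)$ expected & $O(n\log n)$ & $\Omega(n\log n)$\\
polytope, $d=3$ & $O(n^2\log^4n)$ & $O(n^2\log n)$ & $\Omega(n^2)$\\
halfspaces, $d\ge4$ & $O(n^d)$ & $O(n^{d-1}\log n)$ & $\Omega(n^{d-1})$\\
all faces, $d\ge4$ & & $O(n^{(d-1)\lfloor d/2\rfloor})$ & $\Omega(n^{(d-1)\lfloor d/2\rfloor})$\\
\hline
\end{tabular}
\end{center}
The first lower bound holds for algebraic computation trees because $D_1(S)$ is the convex hull of $S$. The others are output sizes. Thus the construction of the whole region is worst-case optimal for every $d\ne3$, while a factor $\log n$ remains for $d=3$. For colored points we obtain the halfspaces in $O(n^{d-1}\alpha(n)\log n)$ time, where $\alpha$ is the inverse Ackermann function (Theorem~\ref{thm:color}).

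\section{Preliminaries}
We work in the real RAM model and do not assume general position. We write $\ch(\cdot)$ for the convex hull, and $S=\{p_1,\dots,p_n\}$.

\paragraph{Duality transform.}
Call a pair $(u,z)$ with $u\in\R^d\setminus\{0\}$ and $z\in\R$ \emph{valid} if fewer than $\ell$ points of $S$ satisfy $\ip up<z$. Then
\begin{equation}\label{eq:dual}
D_\ell(S)=\{x : \ip ux\ge z\text{ for all valid }(u,z)\}.
\end{equation}
Indeed, if $\ip ux<z$ for a valid pair, the halfspace $\ip u\cdot\le\ip ux$ contains fewer than $\ell$ points. Conversely, if a halfspace $\ip u\cdot\le c$ contains $x$ and fewer than $\ell$ points, then $(u,z)$ is valid for $z$ slightly larger than $c$.

By scaling, we may take $u$ on a facet of the cube $[-1,1]^d$. We may also take $|z|\le z_0=1+\max_i\|p_i\|_1$, since larger values of $z$ are invalid and smaller ones are implied by the valid pair $(u,-z_0)$. The pairs then range over $2d$ boxes of dimension $d$, which we handle separately. Fix one box $B$ and identify its affine hull with $\R^d$. The point $p_i$ gives the affine function $g_i(u,z)=z-\ip u{p_i}$ and the hyperplane $h_i=\{g_i=0\}$. Every $g_i$ increases strictly in the $z$-direction.

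\paragraph{Level of an arrangement.}
The \emph{level} of a point $\xi$ is the number of indices $i$ with $g_i(\xi)>0$. Let $\Lambda$ be the set of points of $B$ of level less than $\ell$. It is compact, and it is a union of closed faces of the arrangement formed by the $h_i$ and the facet hyperplanes of $B$. The inequality in~\eqref{eq:dual} is linear in $(u,z)$, which gives the following.

\begin{observation}\label{obs:dual}
Suppose that for each of the $2d$ boxes we have a set $Z$ with $\ch(Z)=\ch(\Lambda)$. Then $D_\ell(S)$ is the intersection of the halfspaces $\ip ux\ge z$ over all $(u,z)$ in these sets.
\end{observation}

\paragraph{Known tools.}
Besides linear-time selection and binary search on convex polygons, we use three results.
\begin{enumerate}
\item[(T1)] Given a multiset of $m$ lines and a constant $r$, one can compute in $O(m)$ time a \emph{$(1/r)$-cutting}: a partition of the plane into $O(1)$ possibly unbounded triangles, the interior of each meeting at most $m/r$ of the lines~\cite{Cut}.
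\item[(T2)] The lower envelope of $m$ segments has $O(m\alpha(m))$ edges. The lower envelope of $m$ rays or lines has $O(m)$ edges~\cite{SA}.
\item[(T3)] The intersection of $N$ halfspaces in $\R^d$ has $O(N^{\lfloor d/2\rfloor})$ faces~\cite{McM}, and can be constructed in $O(N\log N+N^{\lfloor d/2\rfloor})$ deterministic time~\cite{Hull}.
\end{enumerate}

\section{Computing the Center Region in $\R^d$}\label{sec:alg}
In this section we find a set $Z$ of size $O(n^{d-1})$ as in Observation~\ref{obs:dual}. We begin by recalling the three-dimensional framework on which we build.

\subsection{The Earlier Algorithms}
Agarwal, Sharir and Welzl~\cite{ASW} compute, in each dual plane $h$, a convex polygon that contains $\Lambda\cap h$ and is contained in $\ch(\Lambda)$. They visit the planes in a suitably sorted order, and start the polygon of each plane from its intersections with the earlier polygons. They complete it by a recursive subdivision, calling a search procedure that finds where the polygon crosses a given segment. Oh and Ahn~\cite{OA} refine the subdivision so that each of its $O(\log n)$ stages costs $O(n\log^3n)$.

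We keep the sandwiched polygons and the idea of ordering the planes, both from~\cite{ASW}, but dispense with the search procedure. We grow the polygon from the inside in $O(\log n)$ rounds, each of which halves an error measured in levels and takes linear time. We then apply the ordering recursively, which makes the method work in every dimension.

\subsection{Subprocedure: The Upper Hull of a Level of Varying Rank}
Let $X$ be a compact interval of positive length. Let $E$ be a family of at most $n$ nonvertical segments whose projections lie in $X$. Let $\kappa$ be an integer step function on $X$ whose jumps have total absolute value at most $n$. In this subsection and the next, \emph{statements about every abscissa $x$ allow finitely many exceptions}.

Assume that at least $\kappa(x)$ segments lie over every $x$. Let $f(x)$ be the height of the $\kappa(x)$th lowest of them, with $f(x)=-\infty$ if $\kappa(x)\le0$. Let $M$ be the closure of $\{(x,y):y\le f(x)\}$, where $x$ ranges over the interior of $X$ except for the jumps of $\kappa$ and the abscissae of segment endpoints. Leaving out finitely many further abscissae does not change $M$.

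We want a set $W\subseteq M$ of at most $2n$ points such that every point of $M$ lies in or vertically below $\ch(W)$. Put $\beta=1$ if all segments span $X$, and $\beta=\alpha(n)$ otherwise.

One segment \emph{precedes} another at $x$ if it is lower there, with ties broken by index. For overlapping segments this has the effect of tiny vertical shifts, so (T2) still applies.

\paragraph{Live and dead segments.}
For each $e\in E$ we keep a closed interval $I_e$, initially empty, such that the two points of $e$ over the ends of $I_e$ belong to $M$. A segment over $x$ is \emph{dead} at $x$ if $x\in I_e$, and \emph{live} otherwise. The \emph{rank} of a live segment is its position among the live segments at $x$, the lowest having rank one. Define the \emph{deficit}
\[
\delta(x)=\kappa(x)-|\{e: x\in I_e\}|,
\]
and let $N_s(x)$ be the set of live segments of rank at most $\delta(x)+s$. At least $\delta(x)$ segments are live at $x$. To \emph{kill} $e$ on an interval $\sigma$ is to replace $I_e$ by the smallest closed interval containing $I_e\cup\sigma$.

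\begin{lemma}\label{lem:kill}
\textup{(a)} If $e\in N_0(x)$ for every $x$ in an open interval $\sigma$, then killing $e$ on $\sigma$ preserves the requirement on $I_e$.
\textup{(b)} Killing never increases $\delta(x)$ and never adds a segment to $N_s(x)$.
\textup{(c)} If $\delta(x)\le0$ for every $x$, then the points of the segments $e$ over the ends of their intervals $I_e$ form a set $W$ as required.
\end{lemma}
\begin{proof}
(a) At most $\delta(x)-1$ live segments precede $e$, hence at most $\kappa(x)-1$ segments in all. So the part of $e$ over $\sigma$ lies in the closed set $M$.

(b) When a segment dies at $x$, the deficit drops by one and each remaining rank drops by at most one.

(c) If $\kappa(x)\ge1$, at least $\kappa(x)$ segments are dead at $x$, so one of them has height at least $f(x)$. Its point over $x$ lies between two points of $W$. Now pass to the closure.
\end{proof}

The next lemma selects the $j$ lowest lines approximately, but over a whole interval at once.

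\begin{lemma}\label{lem:split}
Let $U$ be a family of lines. Suppose the vertical strip over an open interval $\sigma$ is divided into a stack of $O(1)$ possibly unbounded trapezoids, the interior of each meeting at most $\tau$ lines of $U$. Given $j\ge1$, we can split $U$ in linear time into $\Ul,\Um,\Uh$ such that
\begin{enumerate}
\item[\textup{(a)}] each line of $\Ul$ precedes all of $\Uh$ throughout $\sigma$;
\item[\textup{(b)}] $|\Um|\le\tau$, and each line of $\Um$ precedes all of $\Uh$ on some open subinterval;
\item[\textup{(c)}] $|\Ul|\le j$, and $|\Ul|\ge j-\tau$ unless $\Ul=U$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j>|U|$, take $\Ul=U$. Otherwise fix $x_0\in\sigma$ and select the set $U_0$ of the first $j$ lines at $x_0$. Let $\Delta$ be the trapezoid containing the point of the $j$th line over $x_0$, where a trapezoid includes its bottom side but not its top side. If $\Delta$ has no bottom side, all of $U_0$ meets its interior. Then $j\le\tau$, and we take $\Uh=U$.

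Otherwise let $b$ be the bottom side. Let $\Um$ consist of the lines that cross $b$ over $\sigma$. Let $\Ul$ consist of the lines of $U_0$ that stay on or below $b$, and let $\Uh$ be the rest. A line that stays strictly below $b$ is in $U_0$, so all lines of $\Uh$ stay on or above $b$. The lines containing $b$ are divided according to their indices. This proves (a).

A line of $\Um$ meets the interior of $\Delta$ and is somewhere strictly below $b$, which proves (b). Every line of $U_0\setminus\Ul$ meets the interior of $\Delta$, which proves (c).
\end{proof}

\paragraph{The invariant.}
The algorithm runs in rounds. Each round refines a subdivision and then merges its cells, to stop constant factors from accumulating. Chan and Tsakalidis~\cite{CT} use such a scheme for shallow cuttings. A round has a parameter $t$, a power of two, and the following hold at its start.
\begin{enumerate}
\item[(I1)] $\delta(x)\le t$ for every $x$.
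\item[(I2)] $X$ is divided into at most $c\beta n/t$ intervals, called \emph{slabs}, for an absolute constant $c$.
\item[(I3)] Each slab has a list of at most $18t$ segments that contains $N_t(x)$ for every $x$ in the slab.
\end{enumerate}
Initially $n\le t<2n$, and $X$ is a single slab with list $E$. We will use this consequence of (I3):
\begin{quote}
$(*)$ If a live segment has position at most $\delta(x)+t$ among the live members of the list at $x$, then this position is its rank.
\end{quote}
The \emph{events} are the ends of the segments, the ends of the intervals $I_e$, and the jumps of $\kappa$ counted with multiplicity. There are at most $5n$ events, and we keep them sorted by abscissa.

While $t\ge16$, we put $\tau=t/16$ and perform the four steps below. All ranks and deficits refer to the start of the round. The kills take effect at its end.

\paragraph{The first step: subdividing.}
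For each slab, compute a $(1/288)$-cutting of the lines supporting its list. The interior of each triangle meets at most $18t/288=\tau$ of them. Cut the slab at the vertices and vertical edges of the cutting. Also cut $X$ at every $\tau$th event. We obtain $O(\beta n/t)$ open \emph{pieces}, each containing fewer than $\tau$ events.

For a piece $\sigma$, let $\delta_0$ be the deficit just to the right of its left end. Then $|\delta(x)-\delta_0|\le\tau$ on $\sigma$. Let $T$ be the set of listed segments that have an event in $\sigma$, so that $|T|\le\tau$. Let $U$ be the set of the other listed segments that are live on $\sigma$. Every listed segment that is live somewhere in $\sigma$ belongs to $U\cup T$, and Lemma~\ref{lem:split} applies to $U$.

\paragraph{The second step: halving the deficit.}
If $\delta_0\le3\tau$, the deficit on $\sigma$ is already at most $4\tau$. Otherwise split $U$ with $j=\delta_0-3\tau$. At every $x\in\sigma$, the position of a member of $\Ul$ among the live listed segments is at most
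\[
|\Ul|+|\Um|+|T|\le j+2\tau\le\delta(x).
\]
By $(*)$ it belongs to $N_0(x)$. We kill all of $\Ul$ on $\sigma$, as Lemma~\ref{lem:kill}(a) permits.

Near the left end of $\sigma$, the list contains the $\delta_0$ segments of $N_0(x)$. Hence $|U|\ge\delta_0-\tau\ge j$, and so $|\Ul|\ge\delta_0-4\tau$. The new deficit on $\sigma$ is therefore at most $5\tau\le t/2$. This is (I1) for $t/2$.

\paragraph{The third step: shortening the lists.}
Now put $j=\delta_0+t/2+2\tau$. If $j\le0$, then $N_{t/2}(x)$ is empty on $\sigma$, and we give $\sigma$ the empty list. Otherwise split $U$ again, with this $j$, and give $\sigma$ the list $\Ul\cup\Um\cup T$. Its size is at most $j+2\tau\le2t$.

Any member of $\Uh$ is preceded by at least $j-\tau\ge\delta(x)+t/2$ live segments. So the new list contains $N_{t/2}(x)$. By Lemma~\ref{lem:kill}(b), this stays true after the kills.

On some open subinterval of $\sigma$, a member of $\Ul\cup\Um$ has position at most
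\[
j+2\tau\le\delta(x)+t/2+5\tau\le\delta(x)+t
\]
among the live members of the old list. By $(*)$ and (I1), \emph{its rank is at most $2t$ on that subinterval}.

\paragraph{The fourth step: merging.}
Scan the pieces from left to right, uniting their lists. As soon as the union has more than $7t$ segments, close a new slab with this list and start the next one. Each list has at most $9t=18(t/2)$ segments, so (I3) holds for $t/2$. It remains to verify (I2), for which we use the sampling argument of Clarkson and Shor~\cite{CS}. Randomness occurs only in this analysis.

\begin{lemma}\label{lem:slabs}
The number $q$ of new slabs is $O(\beta n/t)$, with a constant independent of $c$.
\end{lemma}
\begin{proof}
Consider the pairs formed by a new slab and a segment in its list. There are at least $7t(q-1)$ of them. The sets $T$ account for at most $4n$. In each other pair, the segment has rank at most $2t$ on an open subinterval of the slab. Call such a pair \emph{shallow}.

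Sample each segment of $E$ independently with probability $p=1/(2t)$, and take the lower envelope of the live portions of the sample. A segment has at most two live portions. If it spans $X$, each of them reaches an end of $X$ and may be regarded as a ray or a line. By (T2), the expected number of edges of the envelope is $O(\beta n/t)$.

Call a pair \emph{visible} if the segment appears on the envelope over an open subinterval of the slab. The number of visible pairs is at most the number of edges plus $q$. A shallow pair is visible with probability at least $p(1-p)^{2t-1}\ge1/(6t)$. Hence there are at most $6tq+O(\beta n)$ shallow pairs, and
\[
7t(q-1)\le 6tq+O(\beta n).
\]
Since $t<2n$, the lemma follows.
\end{proof}

Thus (I2) is preserved if $c$ is large enough. A round spends $O(t)$ time on each slab and each piece. One sweep through the events gives all the values $\delta_0$, and the unions are formed by marking segments. The new ends of the intervals $I_e$ are ends of pieces, so they can be bucketed and merged into the sorted events in $O(\beta n)$ time. A round therefore takes $O(\beta n)$ time.

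Once $t<16$, all lists have constant size. We cut each slab at its events and at the crossings of its listed segments. On each of the resulting $O(\beta n)$ pieces, $N_0(x)$ is constant and can be read from the list. Killing it makes the deficit nonpositive, and Lemma~\ref{lem:kill}(c) applies. There are $O(\log n)$ rounds, so we have proved the following.

\begin{lemma}\label{lem:planar}
In $O(\beta n\log n)$ deterministic time we can compute a set $W\subseteq M$ of at most $2n$ points such that every point of $M$ lies in or vertically below $\ch(W)$.
\end{lemma}

\subsection{Subprocedure: Handling a Two-Dimensional Flat}
We return to the hyperplanes $h_1,\dots,h_n$. A \emph{flat} is a nonempty intersection of some of them, and $\R^d$ itself counts as a flat. A \emph{record} for a one-dimensional flat $\lambda$ is a closed segment $J_\lambda$, possibly empty or a single point, with
\[
\Lambda\cap\lambda\subseteq J_\lambda\subseteq\ch(\Lambda)\cap\lambda.
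\]
Records are stored in a balanced search tree, keyed by normalized coordinates of $\lambda$, so an access takes $O(\log n)$ time. A flat is \emph{finished} if every one-dimensional flat in it has a record.

Let $F$ be a flat, $A$ a set of indices, and $v$ a nonzero vector parallel to $F$. We call $(F,A,v)$ \emph{ready} if
\begin{enumerate}
\item[(R1)] for $i\in A$, the function $g_i$ increases strictly in direction $v$;
\item[(R2)] for $i\notin A$, either $g_i$ is constant on $F$ or $F\cap h_i$ is finished.
\end{enumerate}

\begin{lemma}\label{lem:flat}
If $(F,A,v)$ is ready and $\dim F=2$, we can finish $F$ in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
It suffices to find a convex polygon $K$ with $O(n)$ vertices such that $\Lambda\cap F\subseteq K\subseteq\ch(\Lambda)\cap F$. Intersecting $K$ with the lines $F\cap h_i$ then gives the records.

For any single line, its intersection with $\Lambda$ can be found in $O(n\log n)$ time by sorting the crossings along it. This settles the case in which $Q=F\cap B$ has dimension less than two. So let $Q$ be a polygon. It has $O(1)$ sides. Choose coordinates $(x,y)$ in $F$ with $v$ pointing upward.

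\emph{The known part.}
The \emph{fences} are the sides of $Q$ and the lines $F\cap h_i$ with $i\notin A$ and $g_i$ nonconstant on $F$. These lines have records by (R2). Let $G$ be the convex hull of their records and of the points of $\Lambda$ on the sides of $Q$. We compute $G$ in $O(n\log n)$ time. It lies in $\ch(\Lambda)\cap F$, and it contains every point of $\Lambda$ on a fence.

Let $\xi\in(\Lambda\cap F)\setminus G$. Move down from $\xi$ until a fence is met. By (R1), no $g_i$ becomes positive on the way. The point reached is therefore in $\Lambda$, and hence in $G$. This proves:
\begin{enumerate}
\item[(i)] $\xi$ lies vertically above $G$, and no point of a fence lies strictly between $\xi$ and $G$ on this vertical line.
\end{enumerate}
Near $\xi$, the functions $g_i$ with $i\notin A$ have constant signs on $F$. Slightly below $\xi$, every $g_i$ with $i\in A$ and $g_i(\xi)\le0$ is negative. Hence:
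\begin{enumerate}
\item[(ii)] $\xi$ is a limit of points that are interior to $(\Lambda\cap F)\setminus G$ relative to $F$.
\end{enumerate}
Let $X$ be the projection of $G$ on the $x$-axis. If $X$ is empty or a point, then (i) and (ii) show that no such $\xi$ exists, and we take $K=G$. Otherwise let $y=\gamma(x)$, $x\in X$, be the upper boundary of $G$.

\emph{The part above $G$.}
Let $V(x)$ be the set of $i\notin A$ for which $g_i$ is positive immediately above $(x,\gamma(x))$. Put $\kappa(x)=0$ if the points immediately above $(x,\gamma(x))$ are outside $Q$, and $\kappa(x)=\ell-|V(x)|$ otherwise.

As $\gamma$ is concave, each index enters or leaves $V(x)$ at most twice, at abscissae found by binary search on $G$. The condition involving $Q$ changes $O(1)$ times. So the jumps of $\kappa$ have total absolute value $O(n)$, and we obtain $\kappa$ in $O(n\log n)$ time.

Let $E$ consist of the parts over $X$ of the lines $F\cap h_i$ with $i\in A$. Define $f$ from $E$ and $\kappa$ as in the previous subsection, provisionally with $f(x)=+\infty$ if there are too few segments. We claim that for every $x\in X$,
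\begin{equation}\label{eq:above}
f(x)<+\infty,\quad\text{and for all } y>\gamma(x):\quad (x,y)\in\Lambda\iff y\le f(x).
\end{equation}
If the points immediately above $(x,\gamma(x))$ are outside $Q$, then $f(x)=-\infty$ and both sides of the equivalence are false. Otherwise, disregarding the abscissae of vertical fences, let $(x,y_1)$ be the first point of a fence strictly above $(x,\gamma(x))$. It is not in $\Lambda$, and by (i) neither is any point above it.

For $\gamma(x)<y<y_1$, the level of $(x,y)$ is $|V(x)|$ plus the number of segments of $E$ strictly below $(x,y)$. This is less than $\ell$ exactly when $y\le f(x)$. Since $\Lambda$ is closed and misses $(x,y_1)$, it follows that $f(x)<y_1$. This proves~\eqref{eq:above}.

\emph{The polygon.}
Apply Lemma~\ref{lem:planar} with $\beta=1$ and with $O(n)$ in place of $n$. Let $W'$ be the set of points of $W$ strictly above $\gamma$, and put $K=\ch(G\cup W')$. By~\eqref{eq:above}, the continuity of $\gamma$ and the closedness of $\Lambda$, we have $W'\subseteq\Lambda$. Thus $K\subseteq\ch(\Lambda)$.

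Every point of $W$, and hence every point of $M$, lies in or vertically below $K$. A point $\xi\in(\Lambda\cap F)\setminus G$ belongs to $M$ by (i), (ii) and~\eqref{eq:above}. It also lies vertically above a point of $G\subseteq K$. Therefore $\xi\in K$.
\end{proof}

\subsection{Main Procedure: Ordering the Flats}
We now arrange that every two-dimensional flat is ready when it is visited. To do so, we choose a new order of the remaining hyperplanes inside each flat.

\begin{lemma}\label{lem:order}
If $(F,A,v)$ is ready and $\dim F=m\ge2$, we can finish $F$ in $O(n^{m-1}\log n)$ time.
\end{lemma}
\begin{proof}
We use induction on $m$, starting from Lemma~\ref{lem:flat}. Let $m\ge3$, and let $g_i'$ be the linear part of $g_i$, restricted to vectors parallel to $F$. Choose $w$ parallel to $F$ such that two of the numbers
\[
\rho_i=g_i'(w)/g_i'(v),\qquad i\in A,
\]
are equal only if the corresponding linear functions $g_i'/g_i'(v)$ are identical. For this, write $w=(1,s,\dots,s^{m-1})$ in any basis. We must avoid the roots of $O(n^2)$ nonzero polynomials in $s$ of constant degree. Taking $s$ larger than their Cauchy root bounds does so in $O(n^2)$ time.

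Process the indices $i\in A$ in nondecreasing order of $\rho_i$. Put
\[
F_i=F\cap h_i,\qquad A_i=\{j\in A:\rho_j>\rho_i\},\qquad v_i=w-\rho_iv.
\]
For $j\in A$ we have $g_j'(v_i)=(\rho_j-\rho_i)g_j'(v)$. So $v_i$ is parallel to $F_i$, and $(F_i,A_i,v_i)$ satisfies (R1). If $v_i=0$, then $A_i$ is empty, and we use any nonzero vector parallel to $F_i$ instead.

To check (R2), let $j\notin A_i$. If $j\notin A$, the condition is inherited from $F$. If $j\in A$ and $\rho_j=\rho_i$, then $g_j'$ is proportional to $g_i'$, so $g_j$ is constant on $F_i$. If $\rho_j<\rho_i$, then $F_j$ has already been finished, and it contains $F_i\cap h_j$. Hence the triple is ready, and we finish $F_i$ recursively.

A one-dimensional flat in $F$ lies in some $h_i$ that does not contain $F$. The flat $F\cap h_i$ is now finished, whether or not $i\in A$. So $F$ is finished. The time is $O(n^2)+n\cdot O(n^{m-2}\log n)$.
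\end{proof}

The triple formed by $\R^d$, all indices and the $z$-direction is ready. So we obtain records for all $O(n^{d-1})$ one-dimensional flats in $O(n^{d-1}\log n)$ time.

Consider also the lines that are intersections of $d-1$ hyperplanes, chosen among the $h_i$ and the facet hyperplanes of $B$, with at least one of the latter kind. There are $O(n^{d-2})$ such lines $\lambda$. For each we compute $J_\lambda=\ch(\Lambda\cap\lambda)$ directly in $O(n\log n)$ time.

Let $Z$ be the set of endpoints of all the segments $J_\lambda$. Then $Z\subseteq\ch(\Lambda)$. A vertex of $\ch(\Lambda)$ belongs to $\Lambda$ and is a vertex of the arrangement of the $h_i$ and the facet hyperplanes. It thus lies in some $J_\lambda\subseteq\ch(\Lambda)$. Being extreme, it is an endpoint of $J_\lambda$. Hence $\ch(Z)=\ch(\Lambda)$. Observation~\ref{obs:dual} and (T3) now give our main result.

\begin{theorem}\label{thm:main}
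Let $d\ge2$ be fixed. For any $n$ points $S$ in $\R^d$ and any $1\le\ell\le n$, a set of $O(n^{d-1})$ halfspaces with intersection $D_\ell(S)$ can be found in $O(n^{d-1}\log n)$ deterministic time. The polytope $D_\ell(S)$, with all its faces, can be constructed in $O(n^{d-1}\log n+n^{(d-1)\lfloor d/2\rfloor})$ deterministic time.
\end{theorem}

\begin{corollary}
Any depth region, and in particular the center region, can be constructed in $O(n\log n)$ time in $\R^2$ and in $O(n^2\log n)$ time in $\R^3$.
\end{corollary}

\section{Computing the Colorful Center Region in $\R^d$}
Suppose the points have $k$ colors, and let $1\le\ell\le k$. In the definitions of valid pairs and levels, count distinct colors instead of points. Observation~\ref{obs:dual} holds with the same proof. The level of $\xi$ is still a monotone function of the set $\{i:g_i(\xi)>0\}$. We can still intersect $\Lambda$ with a line in $O(n\log n)$ time, by keeping a counter for each color. These are the only properties of levels used in Section~\ref{sec:alg}, except in the choice of $\kappa$ and $E$ in Lemma~\ref{lem:flat}, which we change as follows.

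In the definition of $\kappa(x)$, replace $|V(x)|$ by the number of colors in $V(x)$. For each color, take the lower envelope of the lines $F\cap h_i$, $i\in A$, of that color. Keep only its parts over those $x\in X$ at which the color is absent from $V(x)$. Let $E$ be the family of all the remaining edges. The envelopes have $O(n)$ edges in total and $V(x)$ changes $O(n)$ times. So $|E|=O(n)$, and we find $E$ in $O(n\log n)$ time.

For $\gamma(x)<y<y_1$, a color absent from $V(x)$ contributes to the level of $(x,y)$ exactly when it has a segment of $E$ strictly below $(x,y)$. It has at most one segment over $x$. Thus~\eqref{eq:above} holds as before. The segments need not span $X$, so we apply Lemma~\ref{lem:planar} with $\beta=O(\alpha(n))$.

\begin{theorem}\label{thm:color}
For $n$ colored points in $\R^d$, the region of colorful depth at least $\ell$ is the intersection of $O(n^{d-1})$ halfspaces, which can be found in $O(n^{d-1}\alpha(n)\log n)$ deterministic time.
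\end{theorem}

\begin{corollary}
The colorful center region can be constructed in $O(n\alpha(n)\log n)$ time in $\R^2$ and in $O(n^2\alpha(n)\log n)$ time in $\R^3$.
\end{corollary}

\section{The Complexity of the Center Region in $\R^d$}
By Theorem~\ref{thm:main} and (T3), a depth region has $O(n^{d-1})$ facets and $O(n^{(d-1)\lfloor d/2\rfloor})$ faces. To match these bounds, we construct a center region that, near the origin, approximates a product of $\lfloor d/2\rfloor$ polygons with $\Theta(n^{d-1})$ edges each. The three-dimensional lower bound of~\cite{ASW} places points on three parallel lines. We start from $\lfloor d/2\rfloor$ blocks of $d$ parallel lines each, and then tilt the lines slightly.

Let $q=\lfloor d/2\rfloor$, let $m$ be a large integer, and put
\[
n=qdm,\qquad \ell=\lceil n/(d+1)\rceil,\qquad s=\ell-1-(q-1)m.
\]
Then $m/2-1\le s<m-qm/(d+1)$, so $s+d\le m$ for large $m$. Let $\mathcal J$ be the set of vectors of $d$ nonnegative integers with sum $s$, and let $N=|\mathcal J|=\Theta(n^{d-1})$. Put $\theta=(1,m,\dots,m^{d-1})$. The $N$ numbers $\ip\theta j$, $j\in\mathcal J$, are distinct. For $y\in\R^d$ write $\bar y=(y_1+\dots+y_d)/s$.

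\paragraph{One block.}
Let $\nu:\R^d\to\R^d$ be a linear isomorphism. Its \emph{block} consists of $dm$ points $p_{i,t}$, for $1\le i\le d$ and $0\le t<m$, defined by
\begin{equation}\label{eq:block}
\ip{\nu(y)}{p_{i,t}}=t\bar y-y_i\qquad\text{for all }y\in\R^d.
\end{equation}
For $j\in\mathcal J$, the points of the block on the hyperplane $\nu(j)^\perp$ are $p_{1,j_1},\dots,p_{d,j_d}$. By~\eqref{eq:block}, their sum is zero, and every linear relation among them has equal coefficients. So they are affinely independent and their centroid is the origin.

Let $\mu(y)$ be the number of points $p$ of the block with $\ip{\nu(y)}p<0$. Let $Y=\{y\in[-m,m]^d:\bar y=1\}$.

\begin{lemma}\label{lem:block}
For $y\ne0$ we have $\mu(y)\ge s$, with equality exactly when $y$ is a positive multiple of a vector of $\mathcal J$. If $\mu(y)<m$, then $y$ is a positive multiple of a vector of $Y$.
\end{lemma}
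\begin{proof}
Suppose $\bar y\le0$. If some $y_i$ is positive, all $m$ points $p_{i,t}$ are counted. Otherwise scale $y$ so that $\bar y=-1$. The uncounted points have $t\le-y_i$, and there are at most $s+d\le m$ of them. In both cases $\mu(y)\ge m>s$.

Now suppose $\bar y=1$, and write $y_i^+=\max(y_i,0)$. Then $\mu(y)=\sum_i\min(m,\lceil y_i^+\rceil)$. If this is less than $m$, it equals $\sum_i\lceil y_i^+\rceil\ge s$, with equality exactly for $y\in\mathcal J$. In that case we also have $\sum_iy_i^+<m$. Together with $\sum_iy_i>0$, this gives $y\in Y$.
\end{proof}

\paragraph{Combining the blocks.}
Take orthonormal vectors $e_1,f_1,\dots,e_q,f_q$, and let $L_a$ be the orthogonal complement of $\{e_a,f_a\}$. Both $L_a$ and $Y_0=\{y:\bar y=0,\ \ip\theta y=0\}$ have dimension $d-2$. Choose linear maps $\varphi_a:\R^d\to L_a$ that restrict to isomorphisms from $Y_0$ onto $L_a$.

If $q\ge2$, we impose one more condition. Let $\Omega$ be the set of $y\in Y_0$ with $y_2>0$ and all other coordinates negative. This is an open cone in $Y_0$. It is nonempty because $\theta_2$ is a convex combination, with positive weights, of the other $\theta_i$. We require that
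\begin{equation}\label{eq:cone}
e_b+\ip\theta jf_b\in\varphi_a(\Omega)\qquad\text{for all }b\ne a\text{ and }j\in\mathcal J.
\end{equation}
This can be arranged. The finitely many vectors on the left lie in $L_a$ and have positive inner product with $\sum_{b\ne a}e_b$. Shrinking the directions orthogonal to this sum puts them in an arbitrarily narrow cone. So some isomorphism $L_a\to Y_0$ maps them all into $\Omega$, and we let $\varphi_a$ extend its inverse.

For $\eta>0$ and $a=1,\dots,q$, define the linear isomorphism
\[
\nu_a(y)=\bar y\,e_a+\ip\theta y\,f_a+\eta\,\varphi_a(y).
\]
Let $S_0$ be the multiset of the $n$ points $p^a_{i,t}$ of the blocks of $\nu_1,\dots,\nu_q$.

\begin{lemma}\label{lem:union}
Let $\eta$ be small enough. For every $u\ne0$, at least $\ell-1$ points of $S_0$ satisfy $\ip up<0$. Equality holds exactly when $u$ is a positive multiple of some $\nu_a(j)$ with $j\in\mathcal J$. In that case the only points of $S_0$ on $u^\perp$ are $p^a_{1,j_1},\dots,p^a_{d,j_d}$.
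\end{lemma}
\begin{proof}
As $\eta\to0$, the set $\nu_a(Y)$ converges to a compact subset of the line $e_a+\R f_a$. These lines avoid the origin and lie in mutually orthogonal planes. So for small $\eta$, no ray from the origin meets two of the sets $\nu_a(Y)$. By Lemma~\ref{lem:block}, at most one block has fewer than $m$ points with $\ip up<0$. The total is thus at least $s+(q-1)m=\ell-1$, and equality forces $u$ to have the stated form.

Conversely, let $u=\nu_b(j)$ and $a\ne b$, and write $u=\nu_a(y)$. Comparing components gives
\[
\bar y=O(\eta),\qquad \ip\theta y=O(\eta),\qquad \varphi_a(\eta y)=e_b+\ip\theta jf_b+O(\eta).
\]
By~\eqref{eq:cone}, $\eta y$ converges to a vector of $\Omega$. Hence $y_2\to+\infty$, the other coordinates tend to $-\infty$, and $\bar y\to0$. By~\eqref{eq:block}, for small $\eta$ block $a$ has exactly $m$ points with $\ip up<0$ and none with $\ip up=0$. Block $b$ has exactly $s$ points with $\ip up<0$.
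\end{proof}

\paragraph{Tilting the lines.}
For $\varepsilon>0$, let $S_\varepsilon$ consist of the points $p^a_{i,t}-\varepsilon d\theta_it\,f_a$. We allow each point a further displacement of size $o(\varepsilon)$, so $S_\varepsilon$ can be taken in general position. The centroid of the $d$ points indexed by $(a,j)$ moves from the origin to $-\varepsilon\ip\theta jf_a+o(\varepsilon)$. Since $\ip{\nu_a(j)}{f_a}=\ip\theta j$, we are led to the polyhedron
\[
P_\eta=\{x:\ip{\nu_a(j)}x\ge-\ip\theta j^2\text{ for all }a\text{ and all }j\in\mathcal J\}.
\]
This definition also makes sense for $\eta=0$. The constraints with index $a$ then read
\[
\ip{e_a}x+c\ip{f_a}x+c^2\ge0,\qquad c=\ip\theta j.
\]
In the plane of $e_a$ and $f_a$, they are bounded by $N$ distinct tangents of the parabola $4\ip{e_a}x=\ip{f_a}x^2$. So $P_0$ is a product of $q$ unbounded polygons, each with $N$ edges and $N-1$ vertices, and of a line if $d$ is odd. Fix a cube $H$ so large that $P_0\cap H$ is full-dimensional and has at least $N$ facets and $(N-1)^q$ vertices.

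By compactness, a full-dimensional Hausdorff limit of polytopes with at most $r$ vertices has at most $r$ vertices, and likewise for facets. We have $P_\eta\cap H\to P_0\cap H$, because the constraints converge and the limit has interior points. We can therefore fix $\eta>0$ such that Lemma~\ref{lem:union} holds and $P_\eta\cap H$ is full-dimensional, with at least $N$ facets and $(N-1)^q$ vertices.

\begin{lemma}\label{lem:limit}
As $\varepsilon\to0$, the polytope $(\varepsilon^{-1}D_\ell(S_\varepsilon))\cap H$ converges to $P_\eta\cap H$.
\end{lemma}
\begin{proof}
The hyperplane through the $d$ points of $S_\varepsilon$ indexed by $(a,j)$ tends to $\nu_a(j)^\perp$. By Lemma~\ref{lem:union}, for small $\varepsilon$ it has exactly $\ell-1$ points on its open negative side. By~\eqref{eq:dual}, its closed positive side contains $D_\ell(S_\varepsilon)$. The hyperplane passes through the centroid of the $d$ points. After scaling by $\varepsilon^{-1}$, this side therefore converges to the constraint $(a,j)$ of $P_\eta$. Hence every limit point of the scaled regions lies in $P_\eta$.

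It remains to show that if $x$ is interior to $P_\eta$, then $\varepsilon x\in D_\ell(S_\varepsilon)$ for all small $\varepsilon$. Suppose not. Along a sequence $\varepsilon\to0$, there are unit vectors $u_\varepsilon\to u$ such that the halfspace $\ip{u_\varepsilon}{\cdot}\le\ip{u_\varepsilon}{\varepsilon x}$ contains at most $\ell-1$ points of $S_\varepsilon$. Eventually it contains the moved copy of each $p\in S_0$ with $\ip up<0$.

By Lemma~\ref{lem:union}, $u$ is a positive multiple of some $\nu_a(j)$, and these copies already number $\ell-1$. So the halfspace misses the $d$ points indexed by $(a,j)$, and hence their centroid. Dividing by $\varepsilon$ and passing to the limit gives $\ip{\nu_a(j)}x\le-\ip\theta j^2$. This contradicts the choice of $x$.
\end{proof}

For small $\varepsilon$, the polytope $(\varepsilon^{-1}D_\ell(S_\varepsilon))\cap H$ thus has at least $N$ facets and $(N-1)^q$ vertices. At most $2d$ of its facets come from $H$. Each of its vertices is the intersection of a face of $\varepsilon^{-1}D_\ell(S_\varepsilon)$ with one of the $3^d$ nonempty faces of $H$, where a polytope counts as a face of itself. So the center region of $S_\varepsilon$ has at least $N-2d$ facets and at least $(N-1)^q/3^d$ faces.

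\begin{theorem}\label{thm:size}
Let $d\ge2$ be fixed. Every depth region of $n$ points in $\R^d$ has $O(n^{d-1})$ facets and $O(n^{(d-1)\lfloor d/2\rfloor})$ faces. For every sufficiently large multiple $n$ of $d\lfloor d/2\rfloor$, there are $n$ points in general position whose center region has $\Omega(n^{d-1})$ facets and $\Omega(n^{(d-1)\lfloor d/2\rfloor})$ faces.
\end{theorem}

\section{Conclusion}
We reduced the computation of a depth region in $\R^d$ to $O(n^{d-2})$ planar problems and solved each of them in $O(n\log n)$ time. This removes three logarithmic factors from the bound of Oh and Ahn in $\R^3$, and constructs depth regions in worst-case optimal time in every other fixed dimension. We also determined the worst-case complexity of the center region. For $d\ge4$ it exceeds $n^d$, so an $O(n^d)$-time algorithm can produce defining halfspaces but cannot list all faces.

We do not know whether $O(n^2)$ time is attainable in $\R^3$. Our algorithm pays a logarithmic factor both in the planar problems and in the final intersection of $O(n^2)$ halfspaces. It also remains open whether the factor $\alpha(n)$ for colored points can be removed.

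\end{document}
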